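\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\mb}{\overline{\m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bmo}[1]{[#1]_{BMO}}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
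\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The Landau--Lifshitz--Gilbert equation in BMO without a range condition, and the sharp dependence on the damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Landau--Lifshitz--Gilbert equation on $\R^N$ is globally well-posed for every $\S^2$-valued initial condition with small BMO semi-norm. This proves a conjecture of Lin, Lai and Wang, and removes the assumption of Guti\'errez and de Laire that the data omit a neighborhood of a point. For $N\geq2$ the smallness that we require is $c_N\alpha^{N/2}$, where $\alpha$ is the damping. We prove that this is the exact order below which all solutions remain small in BMO.

The proof combines a Carleson measure estimate with local Strichartz and interaction Morawetz estimates that are uniform in $\alpha$.

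\medskip
\noindent\emph{Keywords and phrases:} Landau--Lifshitz--Gilbert equation, global well-posedness, BMO, small damping, dissipative Schr\"odinger equation, self-similar solutions.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns the Landau--Lifshitz--Gilbert (LLG) equation of ferromagnetism,
\begin{equation}\label{LLG}\tag{LLG$_\alpha$}
\partial_t\m=\beta\,\m\times\Delta\m-\alpha\,\m\times(\m\times\Delta\m),\qquad \m:\R^N\times\R^+\to\S^2,
\end{equation}
with damping $\alpha\in(0,1]$ and $\beta=\sqrt{1-\alpha^2}$. For $\alpha=1$ it is the heat flow for harmonic maps, and the excluded value $\alpha=0$ gives the Schr\"odinger map equation. Setting $\tau(\m)=\Delta\m+|\nabla\m|^2\m$, the equation reads
\begin{equation}\label{forms}
\partial_t\m=\alpha\tau(\m)+\beta\,\m\times\tau(\m)=\alpha\Delta\m+\alpha|\nabla\m|^2\m+\beta\div(\m\times\nabla\m).
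\end{equation}

Following Koch and Tataru \cite{KT}, let $X$ be the space defined by the norm $\norm{v}_X=\sup_{t>0}\norm{v(t)}_{L^\infty}+[v]_X$, where
\[
[v]_X=\sup_{t>0}\sqrt t\,\norm{\nabla v(t)}_{L^\infty}+\sup_{x,r}\Big(\frac1{r^N}\int_0^{r^2}\!\!\int_{B_r(x)}|\nabla v|^2\Big)^{1/2}.
\]
By a \emph{global solution} with initial condition $\m^0$ we mean a smooth solution $\m\in X$ of \eqref{LLG} such that $\m(t)\to\m^0$ in $L^1_{\rm loc}$ as $t\to0^+$. A map is \emph{regular} if it is smooth and all its derivatives are bounded.

For $\alpha=1$, Wang \cite{Wang} proved global well-posedness for data with small BMO semi-norm, extending a result of Koch and Lamm \cite{KL}. For $\alpha\in(0,1)$ the equation is quasilinear. Melcher \cite{Mel} treated data with gradient small in $L^N$, $N\geq3$. Lin, Lai and Wang \cite{LLW} reached the Morrey space $M^{2,2}$, $N\geq2$, and conjectured in their introduction that smallness in BMO suffices. The closest result is due to Guti\'errez and de Laire \cite[Theorem 1.1]{GdL}. They proved global well-posedness if, for some $\boldsymbol Q\in\S^2$ and $\delta\in(0,2]$,
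\begin{equation}\label{range}
\inf_{\R^N}|\m^0-\boldsymbol Q|^2\geq2\delta\quad\text{and}\quad\bmo{\m^0}\leq M_1(\alpha,N)\,\delta^6,
\end{equation}
and asked whether the first condition is necessary. Their constant $M_1$ tends to zero with $\alpha$, at a rate that is not determined there.

Under stronger assumptions on the data more is known. Guo and Huang \cite{GH} obtained bounds uniform in $\alpha$ for small data in the critical Besov space, $N\geq3$; see \cite{BIKT} for $\alpha=0$. For $N=2$ and finite energy, see Li and Zhao \cite{LZ} and Chung and Han \cite{CH}. Large solutions can blow up \cite{DW}.

We have two aims: to remove the range condition in \eqref{range}, and to find the correct size of the threshold as $\alpha\to0$. The semigroup $e^{(\alpha+i\beta)t\Delta}$ has two length scales,
\[
\ell_t=\sqrt{\alpha t}\qquad\text{and}\qquad R_t=\sqrt{t/\alpha}.
\]
The first is the shortest wavelength that survives until time $t$, and the second is the distance that such a wave travels. Our solution norm takes both into account. Let
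\[
\m^{x,t}(y,s)=\m(x+\ell_ty,\ell_t^2s),\qquad \mb(x,t)=\fint_{B_{R_t}(x)}\m^0,\qquad W_\lambda=B_{\lambda/\alpha}(0)\times\Big[\frac{2^{-\lambda}}\alpha,\frac1\alpha\Big].
\]
In the original variables, $W_\lambda$ corresponds to $B_{\lambda R_t}(x)\times[2^{-\lambda}t,t]$. We fix
\[
p=2+\frac4N,\qquad q=N+2,\qquad k=4N+6,\qquad
\kappa=\begin{cases}1,&N\geq2,\\ \alpha^{1/4},&N=1,\end{cases}
\]
write $\norm{f}_{\Sigma(W)}=\norm{f}_{L^\infty_tL^2_x(W)}+\norm{f}_{L^p(W)}$, and define
\begin{equation}\label{defN}
\cN(\m)=\sup_{x\in\R^N,\ t>0}\ \sum_{j=0}^k\big\|\nabla^j\big(\m^{x,t}-\mb(x,t)\big)\big\|_{\Sigma(W_1)}.
\end{equation}

\begin{thm}\label{main}
Let $N\geq1$. There exist $c,\eta,C>0$, depending only on $N$, with the following property. If $\alpha\in(0,1]$ and $\m^0\in L^\infty(\R^N;\S^2)$ satisfies
\begin{equation}\label{hyp}
\bmo{\m^0}\leq c\,\kappa\,\alpha^{N/2},
\end{equation}
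then \eqref{LLG} has a unique global solution $\m$ with initial condition $\m^0$ and $\cN(\m)\leq\eta\kappa$. It satisfies
\begin{equation}\label{bound}
\cN(\m)+\sup_{t>0}\Big(\bmo{\m(t)}+\sqrt{\alpha t}\,\norm{\nabla\m(t)}_{L^\infty}\Big)\leq C\alpha^{-N/2}\bmo{\m^0}.
\end{equation}
If $\m^0$ is regular, then $\m$ is regular on $\R^N\times[0,T]$ for all $T$. If $\n^0$ also satisfies \eqref{hyp} and $\n$ is the associated solution, then
\begin{equation}\label{lip}
\sup_{x,t}\Big(\fint_{B_{R_t}(x)}|\m(t)-\n(t)|^2\Big)^{1/2}\leq C\norm{\m^0-\n^0}_{L^\infty},
\qquad \norm{\m-\n}_X\leq C_\alpha\norm{\m^0-\n^0}_{L^\infty},
\end{equation}
where $C_\alpha$ depends only on $\alpha$ and $N$.
\end{thm}

For fixed $\alpha$, the norm $\cN$ can be dispensed with. The next statement is the conjecture of \cite{LLW}, in the setting of \cite{GdL}.

\begin{cor}\label{conj}
For $N\geq1$ and $\alpha\in(0,1]$ there exist $\ve_0,\rho,C_\alpha>0$ such that every $\m^0\in L^\infty(\R^N;\S^2)$ with $\bmo{\m^0}\leq\ve_0$ is the initial condition of a unique global solution with $[\m]_X\leq\rho$. Moreover $[\m]_X\leq C_\alpha\bmo{\m^0}$, and \eqref{lip} holds.
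\end{cor}

Some restriction on the size of the solution is needed for uniqueness, by \cite[Theorem 1.3]{GdL}. Our second theorem shows that $\alpha^{N/2}$ is the right order. Define
\[
\omega_\alpha(\ve)=\sup\big\{\bmo{\m(T)}:\ T>0,\ \m\text{ is a regular solution on }[0,T],\ \bmo{\m(0)}\leq\ve\big\}.
\]

\begin{thm}\label{sharp}
Let $N\geq2$. There is $C\geq1$, depending only on $N$, such that for all $\alpha\in(0,1]$ and $\ve>0$,
\[
C^{-1}\min\{1,\alpha^{-N/2}\ve\}\leq\omega_\alpha(\ve)\leq C\min\{1,\alpha^{-N/2}\ve\}.
\]
\end{thm}

Thus the factor $\alpha^{-N/2}$ in \eqref{bound} cannot be improved, and data of size $\alpha^{N/2}$ can generate oscillations of size independent of $\alpha$. Two questions are left open. We do not prove that solutions blow up above the threshold: optimality is meant in the sense of Theorem~\ref{sharp}. For $N=1$ we obtain existence up to the size $c\alpha^{1/2}$ (Proposition~\ref{oneD}), but uniqueness only up to $c\alpha^{3/4}$, and we do not claim that either is optimal.

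Instead of a fixed point in one global chart, we use a different stereographic projection on each box $B_{R_t}(x)\times[t/2,t]$. On such a box we prove dispersive estimates that are uniform in $\alpha$, and a Carleson measure estimate links the boxes. Several ingredients come from earlier work. The role of Carleson measures goes back to \cite{KT,Wang}, and the covariant form of the equation is that of \cite{Mel,LLW}. Estimates in $L^2$ for differences of Schr\"odinger maps are due to McGahagan \cite{McG}. Interaction Morawetz identities originate in \cite{CKSTT,PV} and were applied to Schr\"odinger maps by Dodson \cite{Dod}. We take from Ifrim and Tataru \cite{IT} the idea of combining them with Strichartz estimates that lose derivatives.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{s2} proves Theorem~\ref{main} and Corollary~\ref{conj}. Section~\ref{s3} treats self-similar solutions, Theorem~\ref{sharp} and the one-dimensional case. The local theory and some classical inequalities are in the Appendix.

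\medskip
\noindent\textbf{Notations.} We set $a=\alpha+i\beta$, $S_\alpha(t)=e^{at\Delta}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Repeated spatial indices are summed. The constant in $\lesssim$ depends only on $N$, while that in $\lesssim_\alpha$ may also depend on $\alpha$. We write $f_{x,r}=\fint_{B_r(x)}f$ and $\bmo f=\sup_{x,r}\fint_{B_r(x)}|f-f_{x,r}|$. Note that $1/p+1/q=1/2$ and $1/p'=1/q+1/2$.

\section{The Cauchy problem}\label{s2}

\subsection{Estimates for a covariant dissipative Schr\"odinger equation}

Wherever $m_3>-1$, the stereographic projection $u=\P(\m)=(m_1+im_2)/(1+m_3)$ transforms \eqref{LLG} into
\begin{equation}\label{DNLS}\tag{DNLS}
\partial_tu=a\Delta u+\mathcal G(u),\qquad \mathcal G(u)=-2a\frac{\bar u\,\partial_ju\,\partial_ju}{1+|u|^2}
\end{equation}
(see \cite[Section 2.1]{GdL}). With $\partial_0=\partial_t$ and $0\leq\mu\leq N$, set
\[
\psi^u_\mu=\frac{\partial_\mu u}{1+|u|^2},\qquad A^u_\mu=-\frac{2\Im(\bar u\,\partial_\mu u)}{1+|u|^2},\qquad \psi^u=(\psi^u_1,\dots,\psi^u_N).
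\]
For any real $A=(A_\mu)$ we write $D_\mu=\partial_\mu+iA_\mu$, $D=(D_1,\dots,D_N)$, $\Delta_A=D_jD_j$ and $\Omega_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. Then $[D_\mu,D_\nu]=i\Omega_{\mu\nu}$, and
\begin{equation}\label{comm}
[D_0-a\Delta_A,D_l]f=i\Omega_{0l}f-ia\big(2\Omega_{jl}D_jf+(\partial_j\Omega_{jl})f\big).
\end{equation}

\begin{lemma}\label{cov}
Let $u,v$ be smooth solutions of \eqref{DNLS}.
\begin{enumerate}
\item[(i)] Let $A=A^u$ and $\psi=\psi^u$. Each component of $(D_0-a\Delta_A)D^r\psi$ is a linear combination, with coefficients bounded in terms of $r$ and $N$, of components of $D^{r_1}\psi\otimes\overline{D^{r_2}\psi}\otimes D^{r_3}\psi$ with $r_1+r_2+r_3=r$.
\item[(ii)] Let $A=(A^u+A^v)/2$ and $w=(u-v)(1+|u|^2)^{-1/2}(1+|v|^2)^{-1/2}$. Then
\[
(D_0-a\Delta_A)w=a\big((|\psi^u|^2+|\psi^v|^2)w-2\psi^u_j\psi^v_j\bar w\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
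For $A=A^u$, direct computation gives $D_\mu\psi_\nu=D_\nu\psi_\mu$ and $\Omega_{\mu\nu}=-4\Im(\bar\psi_\mu\psi_\nu)$, and \eqref{DNLS} becomes $\psi_0=aD_j\psi_j$. Hence $D_0\psi_l=aD_lD_j\psi_j=a\Delta_A\psi_l+ia\Omega_{lj}\psi_j$. This is (i) for $r=0$, and the general case follows from \eqref{comm} by induction.

For (ii), let $z_u=(1,u)/\sqrt{1+|u|^2}$, $z_u^\perp=(-\bar u,1)/\sqrt{1+|u|^2}$ and $D'_\mu=\partial_\mu+\frac i2A^u_\mu$. One checks that
\[
D'_\mu z_u=\psi^u_\mu z_u^\perp,\qquad (\partial_\mu-\tfrac i2A^u_\mu)z_u^\perp=-\overline{\psi^u_\mu}\,z_u.
\]
Consequently $D_0'z_u=a(D_j'D_j'z_u+|\psi^u|^2z_u)$, and likewise for $v$. Since $w=\det(z_v,z_u)$ and $\bar w=\det(z_v^\perp,z_u^\perp)$, the Leibniz rule gives (ii).
\end{proof}

\begin{lemma}\label{str}
If $(\partial_t-a\Delta)h=F_1+F_2$ on $\R^N\times[t_0,t_1]$, where $h$ is smooth and compactly supported in $x$ and $h(t_0)=0$, then $\norm{h}_{L^p}\lesssim\norm{F_1}_{L^1_tL^2_x}+\norm{F_2}_{L^{p'}}$.
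\end{lemma}

\begin{proof}
For $\Re\zeta\geq0$, the operator $e^{\zeta\Delta}$ is a contraction on $L^2$ with kernel bounded by $|4\pi\zeta|^{-N/2}$. By interpolation its norm from $L^{p'}$ to $L^p$ is $\lesssim|\zeta|^{-2/p}$. Take $\zeta=a(t-s)$ and apply the Hardy--Littlewood--Sobolev inequality in time to bound the contribution of $F_2$. Next, $S_\alpha(t)S_\alpha(s)^*=e^{\zeta\Delta}$ with $\zeta=\alpha(t+s)+i\beta(t-s)$, and $|\zeta|\geq|t-s|$. The $TT^*$ argument gives $\norm{S_\alpha(\cdot)f}_{L^p(\R^N\times\R^+)}\lesssim\norm f_{L^2}$, and Minkowski's inequality bounds the contribution of $F_1$.
\end{proof}

Now let $u,v$ be smooth solutions of \eqref{DNLS} on $W_3$, possibly equal. We put $A=(A^u+A^v)/2$, $|f|_1=|f|+|Df|$ and
\[
\Theta=\sum_{j\leq2N+4}(|\nabla^ju|+|\nabla^jv|),\qquad U=\sum_{j\leq3N+6}(|\nabla^ju|+|\nabla^jv|).
\]
We assume that, on $W_3$,
\begin{equation}\label{H}
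\norm U_{L^\infty_tL^2_x}+\norm U_{L^\infty}+\norm U_{L^4}+\norm U_{L^q}\leq\theta\leq1.
\end{equation}
By \eqref{DNLS}, $A$ and its space-time derivatives of order at most two are $O(\Theta^2)$. The following inequality of Caccioppoli type is the main step.

\begin{prop}\label{linear}
Let $f:W_3\to\C^d$ be smooth, and assume that $F=(D_0-a\Delta_A)f$ satisfies
\begin{equation}\label{HF}
|F|\lesssim\Theta^2|f|,\qquad|DF|\lesssim\Theta^2|f|_1.
\end{equation}
If $\theta$ is small enough, depending only on $N$, then for $1\leq\lambda\leq\lambda'-\frac1{2k}$ and $\lambda'\leq2$,
\[
\big\||f|_1\big\|_{L^\infty_tL^2_x(W_\lambda)}+\sqrt\alpha\,\norm{D^2f}_{L^2(W_\lambda)}+\norm f_{L^p(W_\lambda)}\lesssim\sqrt\alpha\,\big\||f|_1\big\|_{L^2(W_{\lambda'})}.
\]
\end{prop}

\begin{proof}
Let $0\leq\chi\leq1$ be a smooth function equal to $1$ on $W_\lambda$, vanishing near the bottom and the lateral boundary of $W_{\lambda'}$, with $|\partial_t\chi|+|\nabla\chi|+|\nabla^2\chi|\lesssim\alpha$. Then $h=\chi f$ solves $(D_0-a\Delta_A)h=\chi F+E$, where
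\[
|E|\lesssim\alpha|f|_1,\qquad|\chi F|\lesssim\Theta^2|h|,\qquad|D(\chi F)|\lesssim\Theta^2|h|_1+\alpha|f|.
\]
Let $\cR$ be the right-hand side of the estimate to be proved, and let
\[
\cE=\big\||h|_1\big\|_{L^\infty_tL^2_x},\quad\cD=\sqrt\alpha\,\norm{D^2h}_{L^2},\quad\cS=\norm h_{L^p},\quad\cB=\big\|\Theta|h|_1\big\|_{L^2}.
\]
These quantities are finite. The time interval has length at most $1/\alpha$, so that $\norm E_{L^2}\lesssim\sqrt\alpha\,\cR$ and $\norm E_{L^1_tL^2_x}\lesssim\cR$.

\emph{Step 1: energy and Strichartz estimates.} By \eqref{comm},
\[
(D_0-a\Delta_A)D_lh=D_lE+O(\Theta^2|h|_1+\alpha|f|).
\]
We multiply the equations for $h$ and $D_lh$ by their conjugates, integrate and take real parts, integrating the term $D_lE$ by parts. This gives $\cE^2+\cD^2\lesssim\cB^2+\cR(\cE+\cD)$. Moreover,
\[
\Delta_Ah=\Delta h+2iA_jD_jh+(i\partial_jA_j+A_jA_j)h,
\]
so $(\partial_t-a\Delta)h=E+O(\Theta^2|h|_1)$. Lemma~\ref{str} yields $\cS\lesssim\cR+\norm\Theta_{L^q}\cB$. Altogether,
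\begin{equation}\label{step1}
\cE+\cD+\cS\lesssim\cR+\cB.
\end{equation}

\emph{Step 2: the bilinear estimate.} We claim that
\begin{equation}\label{step2}
\cB\lesssim\theta(\cE+\cD+\cS+\cR+\cB).
\end{equation}
H\"older's inequality gives $\norm{\Theta h}_{L^2}\leq\theta\cS$. If $\alpha\geq1/2$, then $\norm{\Theta Dh}_{L^2}\lesssim\theta\cE$ and the claim holds. So let $\alpha<1/2$, in which case $\beta>1/2$.

Choose $\chi_0\in C_c^\infty(B_{3/\alpha})$ with $0\leq\chi_0\leq1$, $\chi_0=1$ on $B_{5/(2\alpha)}$ and $|\nabla\chi_0|+|\Delta\chi_0|\lesssim\alpha$. Set $g=\chi_0\,(\nabla^ju,\nabla^jv)_{j\leq3N+4}$. By Sobolev's inequality,
\begin{equation}\label{sob}
\Theta(x,t)^2\lesssim\int_{|y-x|<1}|g(y,t)|^2\,dy\qquad\text{on }W_2.
\end{equation}
Also $|g|+|\nabla g|\lesssim U$. Since $\mathcal G$ is cubic, $G=(\partial_t-i\beta\Delta)g$ satisfies $|G|\lesssim\alpha U+U^3$. Hence, by \eqref{H},
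\begin{equation}\label{Gest}
\iint|G|(|g|+|\nabla g|)\lesssim\theta^2.
\end{equation}

On $\R^{2N}$ consider $H(x,y,t)=h(x,t)\otimes g(y,t)$, with the covariant derivatives $\bD=(D_x,\nabla_y)$ and $\bD_0=\partial_t+iA_0(x,t)$. Then
\[
K:=(\bD_0-i\beta\bD_j\bD_j)H=(\alpha\Delta_Ah+\chi F+E)\otimes g+h\otimes G.
\]
Let $b(x,y)=\langle x-y\rangle$ and $M(t)=\int_{\R^{2N}}\partial_jb\,\Im(\bar H\cdot\bD_jH)$. The curvature of $\bD$ is $O(\Theta(x,t)^2)$, and $\nabla b$ and $\Delta b$ are bounded. Integrating by parts, we obtain
\begin{align*}
M'&=\int\Im\big(\overline{\bD_0H}\cdot(2\partial_jb\,\bD_jH+\Delta b\,H)\big)+O\Big(\int\Theta^2|H|^2\Big)\\
&=\beta\int\Big(2\partial_j\partial_lb\,\Re(\overline{\bD_jH}\cdot\bD_lH)-\frac12\Delta^2b\,|H|^2\Big)+O\Big(\int(|K|+\Theta^2|H|)(|H|+|\bD H|)\Big).
\end{align*}
We have $|M|\lesssim\theta^2\cE^2$. By \eqref{H} and \eqref{Gest}, the time integral of the error term is at most a constant times
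\[
\theta^2\iint\big(\alpha|D^2h|+|E|+\Theta^2|h|\big)|h|_1+\theta^2\cE^2\lesssim\theta^2\big((\cD+\cR)\cE+\cB^2+\cE^2\big).
\]
The Hessian of $\langle z\rangle$ is at least $\langle z\rangle^{-3}I$. Therefore
\[
\partial_j\partial_lb\,\Re(\overline{\bD_jH}\cdot\bD_lH)\geq\langle x-y\rangle^{-3}|Dh\otimes g-h\otimes\nabla g|^2.
\]
Furthermore $\Delta^2b=4(\Delta^2\langle\cdot\rangle)(x-y)$, and
\[
\Delta^2\langle z\rangle=-(N-1)(N-3)\langle z\rangle^{-3}-6(N-3)\langle z\rangle^{-5}-15\langle z\rangle^{-7}.
\]
The positive part of this function is integrable on $\R^N$ for every $N$, and it vanishes if $N\geq3$. Finally, for any $\varrho\in L^1(\R^N)$, H\"older's inequality gives
\[
\iiint|\varrho(x-y)|\,|h(x,t)|^2\big(|g|+|\nabla g|\big)^2(y,t)\lesssim\norm\varrho_{L^1}\theta^2\cS^2.
\]
We apply this with $\varrho=(\Delta^2\langle\cdot\rangle)_+$ and with the indicator function of $B_1$. Integrating $M'$ in time, we conclude that
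\[
\iiint_{|x-y|<1}|Dh(x,t)|^2|g(y,t)|^2\lesssim\theta^2(\cE+\cD+\cS+\cR+\cB)^2.
\]
With \eqref{sob}, this proves \eqref{step2}. For small $\theta$, \eqref{step1} and \eqref{step2} give $\cE+\cD+\cS\lesssim\cR$.
\end{proof}

\subsection{A priori estimates for the LLG equation}

In this subsection a solution on $(0,T]$ is either a global solution, with $T=\infty$, or a regular solution on $\R^N\times[0,T]$. Let $\cN_T$ be defined by \eqref{defN} with $t\leq T$. We call $\m$ \emph{small} if
\[
\cN_T(\m)\leq\eta\kappa\qquad\text{and}\qquad\bmo{\m^0}\leq\eta\kappa\alpha^{N/2}.
\]
The number $\eta=\eta(N)$ will be decreased finitely many times, and no implicit constant depends on it. Sobolev's inequality on unit balls gives
\begin{equation}\label{point}
|\m(x,t)-\mb(x,t)|+\ell_t|\nabla\m(x,t)|\lesssim\cN_T(\m),\qquad t\leq T.
\end{equation}
We will also use that
\begin{equation}\label{interp}
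\norm f_{L^q(W_\lambda)}+\norm f_{L^4(W_\lambda)}\lesssim\kappa^{-1}\big(\norm f_{\Sigma(W_\lambda)}+\norm f_{L^\infty(W_\lambda)}\big).
\end{equation}
For $N\geq2$ this holds because $p\leq4\leq q$. For $N=1$ we have $q=3$ and $p=6$, and $\norm f_{L^3}\leq\norm f_{L^2}^{1/2}\norm f_{L^6}^{1/2}\leq\alpha^{-1/4}\norm f_\Sigma$.

We begin with three energy inequalities. Let $\varphi_{x,R}(y)=e^{-|y-x|/R}$.

\begin{lemma}
Let $\m,\n$ be smooth solutions with bounded gradients on a time interval. Let $\dd=\m-\n$, $\e\in\R^3$ and $\varphi=\varphi_{x,R}$. Then
\begin{align}
\frac d{dt}\int\varphi|\m-\e|^2+\alpha\int\varphi|\nabla\m|^2&\leq\frac1{\alpha R^2}\int\varphi|\m-\e|^2+2\alpha\int\varphi|\m-\e||\nabla\m|^2,\label{mass}\\
\frac d{dt}\int\varphi|\dd|^2+\alpha\int\varphi|\nabla\dd|^2&\leq\frac1{\alpha R^2}\int\varphi|\dd|^2+2\int\varphi|\dd|^2(|\nabla\m|^2+|\nabla\n|^2).\label{diff}
\end{align}
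If $\zeta$ is a smooth cut-off function, or if $\zeta^2=\varphi$ and $\m$ is regular, then
\begin{equation}\label{energy}
\frac d{dt}\int\zeta^2|\nabla\m|^2+\alpha\int\zeta^2|\tau(\m)|^2\leq\int\Big(\partial_t\zeta^2+\frac4\alpha|\nabla\zeta|^2\Big)|\nabla\m|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $J\boldsymbol v=\alpha\boldsymbol v+\beta\m\times\boldsymbol v$, so that $|J\boldsymbol v|\leq|\boldsymbol v|$. Using \eqref{forms} and $\dd\cdot\m=-\dd\cdot\n=|\dd|^2/2$, we find
\begin{align*}
\tfrac12\partial_t|\m-\e|^2+\alpha|\nabla\m|^2&=\partial_j\big((\m-\e)\cdot J\partial_j\m\big)+\alpha|\nabla\m|^2\,\m\cdot(\m-\e),\\
\tfrac12\partial_t|\dd|^2+\alpha|\nabla\dd|^2&=\partial_j(\dd\cdot J\partial_j\dd)+\tfrac\alpha2|\dd|^2(|\nabla\m|^2+|\nabla\n|^2)-\beta\det(\partial_j\m,\dd,\partial_j\n),\\
\tfrac12\partial_t|\nabla\m|^2+\alpha|\tau(\m)|^2&=\partial_j\big(J\tau(\m)\cdot\partial_j\m\big).
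\end{align*}
The determinant is quadratic in $\dd$. To see this at a given point, rotate so that $\m=(\cos\vartheta,\sin\vartheta,0)$ and $\n=(\cos\vartheta,-\sin\vartheta,0)$. For $\boldsymbol v=(-v_1\sin\vartheta,v_1\cos\vartheta,v_2)\perp\m$ and $\boldsymbol w=(w_1\sin\vartheta,w_1\cos\vartheta,w_2)\perp\n$,
\[
|\det(\boldsymbol v,\dd,\boldsymbol w)|=2\sin^2\vartheta\,|v_1w_2+v_2w_1|\leq\tfrac12|\dd|^2|\boldsymbol v||\boldsymbol w|.
\]
It remains to multiply by the weights, integrate, and apply Young's inequality to the flux terms, using $|\nabla\varphi|\leq\varphi/R$.
\end{proof}

The next lemma transfers Proposition~\ref{linear} to \eqref{LLG}.

\begin{lemma}\label{local}
Let $\m,\n$ be small solutions on $(0,T]$ and $\dd=\m-\n$. For $x\in\R^N$ and $t\leq T$,
\begin{align}
\sum_{j=1}^k\norm{\nabla^j\m^{x,t}}_{\Sigma(W_1)}&\lesssim\sqrt\alpha\,\norm{\nabla\m^{x,t}}_{L^2(W_2)},\label{A}\\
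\norm{\dd^{x,t}}_{L^p(W_1)}&\lesssim\sqrt\alpha\,\big\||\dd^{x,t}|+|\nabla\dd^{x,t}|\big\|_{L^2(W_2)}.\label{B}
\end{align}
\end{lemma}

\begin{proof}
The set $B_{3R_t}(x)\times[t/8,t]$ is covered by a bounded number of boxes $B_{R_{t'}}(x')\times[t'/2,t']$ with $t'\in\{t,t/2,t/4\}$ and $|x'-x|\leq3R_t$. Let $\e\in\S^2$ be the point nearest to $\mb(x,t)$. For each of these boxes, $|\mb(x',t')-\e|\lesssim\bmo{\m^0}$. Since $\norm1_{\Sigma(W_3)}\lesssim\alpha^{-N/2}$, we get, dropping the superscripts $x,t$ from now on,
\begin{equation}\label{W3}
\sum_{j=0}^k\norm{\nabla^j(\m-\e)}_{\Sigma(W_3)}\lesssim\eta\kappa.
\end{equation}
By Sobolev's inequality, $|\nabla^j(\m-\e)|\lesssim\eta\kappa$ on $W_3$ for $j\leq k-N=3N+6$. After a rotation we may assume that $\e=(0,0,1)$, and then $u=\P(\m)$ is defined on $W_3$. By \eqref{interp} and the chain rule, \eqref{H} holds with $v=u$ and $\theta\lesssim\eta$.

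Let $\psi=\psi^u$. In a product of derivatives of total order at most $k$, all factors but one have order at most $k/2$, and are thus bounded. By induction on $j\leq k$, it follows that $\sum_{l=1}^j|\nabla^l\m|$, $\sum_{l=1}^j|\nabla^lu|$ and $\sum_{r=0}^{j-1}|D^r\psi|$ are pointwise comparable on $W_3$.

\emph{Proof of \eqref{A}.} Let $\chi$ be the cut-off in the proof of Proposition~\ref{linear}, with $\lambda=3/2$ and $\lambda'=2$. By \eqref{energy}, $\norm{\chi\tau(\m)}_{L^2}\lesssim\norm{\nabla\m}_{L^2(W_2)}$. Moreover $|\Delta\m|\lesssim|\tau(\m)|+|\nabla\m|$, and
\[
\int\chi^2|\nabla^2\m|^2\lesssim\int\chi^2|\Delta\m|^2+\int|\nabla\chi|^2|\nabla\m|^2.
\]
Hence $\||\psi|_1\|_{L^2(W_{3/2})}\lesssim\norm{\nabla\m}_{L^2(W_2)}$.

For $0\leq j\leq k-1$, let $f_j=(D^r\psi)_{r\leq j}$. In the cubic terms given by Lemma~\ref{cov}(i), and in their first covariant derivatives, the two lowest indices are at most $k/2=2N+3$. The corresponding factors are $O(\Theta)$, so $f_j$ satisfies \eqref{HF}. The left-hand side of Proposition~\ref{linear} for $f_j$ controls $\sqrt\alpha\,\||f_{j+1}|_1\|_{L^2(W_\lambda)}$. We may therefore apply the proposition successively to $f_0,\dots,f_{k-1}$, lowering $\lambda$ from $3/2$ to $1$ in steps of $1/(2k)$. This gives \eqref{A}.

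\emph{Proof of \eqref{B}.} Let $\e'$ be the point associated with $\n$, and $\gamma=\alpha^{-N/2}|\e-\e'|$. By \eqref{W3},
\[
\norm\dd_{L^p(W_1)}\lesssim\gamma+\eta\kappa,\qquad\gamma\lesssim\sqrt\alpha\,\norm\dd_{L^2(W_1)}+\eta\kappa.
\]
So \eqref{B} holds if $\gamma\geq C_1\eta\kappa$, with $C_1=C_1(N)$ large. Otherwise $\n$ satisfies \eqref{W3} with the same point $\e$ as $\m$. Then $u$ and $v=\P(\n)$ satisfy \eqref{H} with $\theta\lesssim\eta$. The function $w$ of Lemma~\ref{cov}(ii) satisfies \eqref{HF}, $|w|=|\dd|/2$ and $|Dw|\lesssim|\dd|+|\nabla\dd|$. Proposition~\ref{linear} gives \eqref{B}.
\end{proof}

We now connect the boxes with the initial condition. In \eqref{mass} the factor $|\m-\e|$ is not small pointwise, because $\m$ may cover the whole sphere. Carleson's embedding shows that it is small on average.

\begin{lemma}\label{carl}
Let $\m$ be a solution on $(0,T]$ with $|\m-\mb|\leq1/8$ and $\bmo{\m^0}\leq\eta$. For all $\e\in\R^3$, $x\in\R^N$, $R>0$ and $t\leq\min\{T,\alpha R^2\}$,
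\begin{equation}\label{star}
\int\varphi_{x,R}|\m(t)-\e|^2+\alpha\int_0^t\!\!\int\varphi_{x,R}|\nabla\m|^2\lesssim\int\varphi_{x,R}|\m^0-\e|^2.
\end{equation}
If $\e=\m^0_{x,R}$, the right-hand side is $\lesssim R^N\bmo{\m^0}^2$.
\end{lemma}

\begin{proof}
The last assertion is \eqref{JN}. Let $d\mu=\alpha|\nabla\m|^2\,dy\,ds$ on $\R^N\times(0,T]$, and
\[
\Lambda=\sup_{y,r}r^{-N}\mu\big(B_r(y)\times(0,\alpha r^2)\big).
\]
This is finite, since $\m\in X$ or $\m$ is regular. Write $\varphi=\varphi_{x,R}$. We have $2|\m-\e|\leq\frac12+4|\mb-\e|^2$. By \eqref{mass} and Gronwall's lemma, the left-hand side of \eqref{star} is at most a constant times
\[
\int\varphi|\m^0-\e|^2+\iint_{s\leq t}\varphi|\mb-\e|^2\,d\mu.
\]
For $s\leq t$ we have $R_s\leq R$, and hence
\[
\varphi(y)^{1/2}|\mb(y,s)-\e|\lesssim\fint_{B_{R_s}(y)}\varphi^{1/2}|\m^0-\e|.
\]
By \eqref{CE}, the inequality \eqref{star} holds with an extra factor $1+\Lambda$ on the right. Choosing $\e=\m^0_{x,R}$ and taking the supremum over $x$ and $R$ yields $\Lambda\lesssim(1+\Lambda)\eta^2$. Thus $\Lambda\leq1$ for small $\eta$.
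\end{proof}

By \eqref{point}, Lemma~\ref{carl} applies to every small solution.

\begin{prop}\label{apriori}
There is $C_0=C_0(N)$ such that every small solution on $(0,T]$ satisfies
\[
\cN_T(\m)+\sup_{t\leq T}\big(\bmo{\m(t)}+\ell_t\norm{\nabla\m(t)}_{L^\infty}\big)\leq C_0\alpha^{-N/2}\bmo{\m^0}.
\]
If $T=\infty$, then also $[\m]_X\lesssim_\alpha\bmo{\m^0}$.
\end{prop}

\begin{proof}
Apply \eqref{star} with $R=R_t$ and rescale. Since $R_t/\ell_t=1/\alpha$,
\[
\norm{\m^{x,t}-\mb(x,t)}_{L^\infty_tL^2_x(W_2)}+\sqrt\alpha\,\norm{\nabla\m^{x,t}}_{L^2(W_2)}\lesssim\alpha^{-N/2}\bmo{\m^0}.
\]
The terms $j\geq1$ of $\cN_T$ are then controlled by \eqref{A}. For the $L^p$ norm with $j=0$, we use \eqref{B} with the constant solution equal to the point of $\S^2$ nearest to $\mb(x,t)$. The gradient bound follows from \eqref{point}.

The mean oscillation of $\m(t)$ on $B_r(x)$ is controlled by the gradient bound if $r\leq\ell_t$, by the term $j=0$ of $\cN_T$ if $\ell_t\leq r\leq R_t$, and by \eqref{star} with $R=r$ if $r\geq R_t$. Finally, \eqref{star} with $R=r/\sqrt\alpha$ bounds the integral term in $[\m]_X$.
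\end{proof}

\begin{prop}\label{stab}
Any two small global solutions satisfy \eqref{lip}.
\end{prop}

\begin{proof}
Let $\dd=\m-\n$ and
\[
\Gamma=\sup_{x,R}R^{-N}\Big(\sup_{t\leq\alpha R^2}\int\varphi_{x,R}|\dd(t)|^2+\alpha\int_0^{\alpha R^2}\!\!\int\varphi_{x,R}|\nabla\dd|^2\Big),
\]
which is finite because $\m,\n\in X$. By \eqref{diff} and Gronwall's lemma,
\begin{equation}\label{Gam}
\Gamma\lesssim\norm{\m^0-\n^0}^2_{L^\infty}+\sup_{x,R}R^{-N}\int_0^{\alpha R^2}\!\!\int\varphi_{x,R}|\dd|^2(|\nabla\m|^2+|\nabla\n|^2).
\end{equation}
Consider the boxes $V=B_{R_t}(y)\times[t/2,t]$ and $V^*=B_{2R_t}(y)\times[t/4,t]$. By \eqref{B}, $\norm{\dd^{y,t}}^2_{L^p(W_1)}\lesssim\alpha^{-N}\Gamma$. By \eqref{interp}, Sobolev's inequality and \eqref{A},
\[
\norm{\nabla\m^{y,t}}^2_{L^q(W_1)}\lesssim\kappa^{-2}\ell_t^{-N}\,\alpha\iint_{V^*}|\nabla\m|^2.
\]
H\"older's inequality now gives
\[
\iint_V|\dd|^2|\nabla\m|^2=\ell_t^N\iint_{W_1}|\dd^{y,t}|^2|\nabla\m^{y,t}|^2\lesssim\kappa^{-2}\alpha^{-N}\Gamma\cdot\alpha\iint_{V^*}|\nabla\m|^2.
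\]
The boxes $V$ with $t=2^{-j}\alpha R^2$, $j\geq0$, and $y\in(R_t/\sqrt N)\mathbb Z^N$ cover $\R^N\times(0,\alpha R^2]$. The corresponding boxes $V^*$ have bounded overlap, and $\varphi_{x,R}$ varies by a bounded factor on each of them. Summing and using Lemma~\ref{carl}, we bound the last term of \eqref{Gam} by a constant times
\[
\kappa^{-2}\alpha^{-N}\big(\bmo{\m^0}^2+\bmo{\n^0}^2\big)\Gamma\leq2\eta^2\Gamma.
\]
Hence $\Gamma\lesssim\norm{\m^0-\n^0}_{L^\infty}^2$ for small $\eta$. This contains the first estimate in \eqref{lip}, and it bounds the integral term of $[\dd]_X$. The other terms of $\norm\dd_X$ are bounded by Lemma~\ref{lwp}(iii).
\end{proof}

\subsection{Existence and uniqueness. Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
The number $\eta$ is now fixed, and we take $c$ much smaller than $\eta/C_0$. Uniqueness and \eqref{lip} follow from Proposition~\ref{stab}, and \eqref{bound} from Proposition~\ref{apriori}. It remains to construct a small global solution.

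Assume first that $\m^0$ is regular, and let $\m$ be the maximal regular solution on $[0,T^*)$ given by Lemma~\ref{lwp}. The map $t\mapsto\m^{x,t}-\mb(x,t)$ is continuous with values in $C^k(W_1)$, uniformly in $x$, and it tends to zero as $t\to0^+$. So $\cN_T(\m)$ is continuous in $T<T^*$ and tends to zero with $T$. As long as $\cN_T(\m)\leq\eta\kappa$, Proposition~\ref{apriori} gives $\cN_T(\m)\leq\eta\kappa/2$. Thus $\m$ is small for every $T<T^*$. The gradient bound then forces $T^*=\infty$. By this bound and \eqref{star}, $\m\in X$.

For general $\m^0$, let $\varrho_j$ be a standard sequence of mollifiers. Then $\varrho_j*\m^0$ stays at distance $O(\bmo{\m^0})$ from $\S^2$, and its BMO semi-norm is at most $\bmo{\m^0}$. Hence the maps $\m^0_j=\varrho_j*\m^0/|\varrho_j*\m^0|$ are regular, converge to $\m^0$ almost everywhere, and satisfy $\bmo{\m^0_j}\lesssim\bmo{\m^0}$. If $c$ is small enough, they generate small global solutions $\m_j$. By Lemma~\ref{lwp}(ii), a subsequence converges in $C^\infty_{\rm loc}(\R^N\times\R^+)$ to a smooth solution $\m$. The bound $\cN(\m_j)\leq\eta\kappa$, the gradient bound and \eqref{star} pass to the limit. In particular $\m\in X$.

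To identify the initial condition, we use \eqref{star} with $R=R_t$ and $\e=\m^0(x)$:
\[
\fint_{B_{R_t}(x)}|\m(y,t)-\m^0(y)|^2\,dy\lesssim\int e^{-|z|}|\m^0(x+R_tz)-\m^0(x)|^2\,dz.
\]
We integrate over $x\in B_{r+1}(0)$ and use the continuity of translations in $L^2_{\rm loc}$. This shows that $\m(t)\to\m^0$ in $L^2(B_r(0))$ for every $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conj}]
By Theorem~\ref{main} and Proposition~\ref{apriori}, it suffices to show that every global solution with $[\m]_X\leq\rho\leq1$ satisfies $\cN(\m)\lesssim_\alpha\rho+\bmo{\m^0}$. We then choose first $\rho$ and then $\ve_0$ small.

The terms $j\geq1$ of $\cN(\m)$ are $\lesssim_\alpha\rho$ by Lemma~\ref{lwp}(ii). Let $\zeta\in C_c^\infty(B_{R_t}(x))$ have integral one, with $|\zeta|+R_t|\nabla\zeta|\lesssim R_t^{-N}$. Testing \eqref{forms} with $\zeta$ gives $|\int\zeta(\m(s)-\m^0)|\lesssim\rho$ for $s\leq t$. Also $|\int\zeta\m^0-\mb(x,t)|\lesssim\bmo{\m^0}$. For $s\in[t/2,t]$, the oscillation of $\m(s)$ on $B_{R_t}(x)$ is $\lesssim_\alpha\rho$. These three bounds control the term $j=0$.
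\end{proof}

\section{Applications}\label{s3}

\subsection{Self-similar solutions}

Both $X$ and $\cN$ are invariant under the scaling $(x,t)\mapsto(\lambda x,\lambda^2t)$. Uniqueness therefore extends \cite[Corollary 3.1]{GdL} as follows.

\begin{cor}
If $\m^0$ satisfies \eqref{hyp} and is homogeneous of degree zero, then the solution given by Theorem~\ref{main} has the form $\m(x,t)=\boldsymbol f(x/\sqrt t)$, with $\boldsymbol f$ smooth.
\end{cor}

For example, let $N\geq2$, and let $\boldsymbol\gamma:(-\infty,0]\to\S^2$ be a $1$-Lipschitz curve with dense image. The map $\m^0(x)=\boldsymbol\gamma(\ve\log(|x_1|/|x|))$ has BMO semi-norm $O(\ve)$. Its essential range is all of $\S^2$, so it never satisfies \eqref{range}.

\subsection{Optimality of the threshold. Proof of Theorem~\ref{sharp}}

The upper bound follows from Theorem~\ref{main}, the uniqueness of regular solutions, and the trivial bound $\omega_\alpha\leq2$. For the lower bound we use a Gaussian wave that focuses at time $T=1/\alpha$. Since $\omega_\alpha$ is nondecreasing, it suffices to find, for every small $\delta>0$, a regular solution with
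\begin{equation}\label{goal}
\bmo{\m^0}\lesssim\delta\alpha^{N/2}\qquad\text{and}\qquad\bmo{\m(T)}\gtrsim\delta.
\end{equation}
For $0\leq t\leq T$, set
\[
\zeta(t)=2+a(t-T),\qquad u_L(x,t)=\delta\,\zeta(t)^{-N/2}e^{-|x|^2/(4\zeta(t))},\qquad\sigma(t)=\frac1{1+T-t}.
\]
Then $\partial_tu_L=a\Delta u_L$, $\Re\zeta=1+\alpha t\geq1$ and $|\zeta|\gtrsim\sigma^{-1}$. The Fourier transform of $u_L$ is a constant multiple of $\delta e^{-\zeta|\xi|^2}$. With $s=N+1$, we thus have
\[
\norm{u_L(t)}_{H^{4s+1}}\lesssim\delta,\qquad\norm{u_L(t)}_{W^{1,\infty}}\lesssim\delta\sigma(t)^{N/2}\leq\delta\sigma(t).
\]
The regular map $\m^0=\P^{-1}(u_L(0))$ satisfies $\norm{\m^0-(0,0,1)}_{L^\infty}\lesssim\delta\alpha^{N/2}$. This gives the first estimate in \eqref{goal}. For small $\delta$, Theorem~\ref{main} provides a regular solution $\m$ on $[0,T]$.

As long as $m_3\geq0$, put $u=\P(\m)$ and $v=u-u_L$. Equation \eqref{DNLS} can be viewed as the linear equation $\partial_tu=a\Delta u+b\bar u$, with a regular coefficient $b$. Hence $u$ is continuous in time with values in every space $H^j$. Suppose that on $[0,T_1]\subset[0,T]$,
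\begin{equation}\label{boot}
m_3\geq0\qquad\text{and}\qquad\norm{v(t)}_{H^s}\leq\delta\sigma(t)^{3/4}.
\end{equation}
Then $\norm{u(t)}_{W^{1,\infty}}\lesssim\delta\sigma(t)^{3/4}$, and so $\int_0^{T_1}\norm{\nabla u}^2_{L^\infty}\,dt\lesssim\delta^2$.

Let $Y=\sum_{r\leq4s}\norm{D^r\psi^u}_{L^2}^2$, with $A=A^u$. By \eqref{moser} applied to $\nabla u$ and induction on $r$, the quantity $Y$ is comparable to $\norm{\nabla u}^2_{H^{4s}}$. By \eqref{moser} again, the cubic terms in Lemma~\ref{cov}(i) with $r\leq4s$ have $L^2$ norm $\lesssim\norm{\nabla u}_{L^\infty}^2Y^{1/2}$. Therefore $Y'\lesssim\norm{\nabla u}_{L^\infty}^2Y$. Gronwall's lemma gives $Y\lesssim\delta^2$, and hence $\norm{v(t)}_{H^{4s}}\lesssim\delta$.

On the other hand, $|\mathcal G(u)|\lesssim(|u_L|+|\nabla u_L|)^3+(|v|+|\nabla v|)^3$. It follows that $\norm{\mathcal G(u)}_{L^2}\lesssim\delta^3(\sigma^2+\sigma^{9/4})$, and Duhamel's formula gives
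\[
\norm{v(t)}_{L^2}\lesssim\delta^3\int_0^t\sigma^2\leq\delta^3\sigma(t).
\]
By interpolation,
\[
\norm{v(t)}_{H^s}\lesssim\norm{v(t)}_{L^2}^{3/4}\norm{v(t)}_{H^{4s}}^{1/4}\lesssim\delta^{5/2}\sigma(t)^{3/4}.
\]
For small $\delta$, both inequalities in \eqref{boot} are thus improved. Since $v(0)=0$, they hold on $[0,T]$ by continuity. At the final time,
\[
m_1(x,T)=\frac{2\Re u}{1+|u|^2}=2^{1-N/2}\delta\,e^{-|x|^2/8}+O(\delta^{5/2}),
\]
uniformly in $x$. Its mean oscillation on $B_1(0)$ is $\gtrsim\delta$, which proves \eqref{goal}.\qed

\subsection{The one-dimensional equation}

For $N=1$ the energy alone gives existence in a wider range than \eqref{hyp}.

\begin{prop}\label{oneD}
Let $N=1$. There is an absolute constant $c>0$ such that every $\m^0\in L^\infty(\R;\S^2)$ with $\bmo{\m^0}\leq c\alpha^{1/2}$ is the initial condition of a global solution with $\sup_{t>0}\bmo{\m(t)}\lesssim\alpha^{-1/2}\bmo{\m^0}$.
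\end{prop}

\begin{proof}
Let $\ve=\bmo{\m^0}$. Assume first that $\m^0$ is regular and that the regular solution satisfies $|\m-\mb|\leq1/8$ on $(0,T]$. Let $t\leq T$ and $\varphi=\varphi_{x,R_t}$. By \eqref{energy}, $\int\varphi|\partial_x\m(t)|^2\lesssim\int\varphi|\partial_x\m(s)|^2$ for $s\leq t$. Averaging in $s$ and using Lemma~\ref{carl}, we get
\begin{equation}\label{1d}
\int\varphi\big(|\m(t)-\mb(x,t)|^2+\ell_t^2|\partial_x\m(t)|^2\big)\lesssim\ve^2R_t.
\end{equation}
On $I=B_{R_t}(x)$ we have $\norm f^2_{L^\infty}\lesssim|I|^{-1}\norm f_{L^2}^2+\norm f_{L^2}\norm{f'}_{L^2}$. Hence
\[
\sup_I|\m(t)-\mb(x,t)|^2\lesssim\ve^2/\alpha.
\]
For small $c$, a continuity argument shows that this holds for all $t<T^*$. Together with \eqref{star}, it gives the BMO bound.

Let $M=\sup_{t\leq T}\sqrt t\,\norm{\partial_x\m(t)}_{L^\infty}$. On an interval of unit length, $\norm f_{L^\infty}\lesssim\norm f_{L^2}+\norm f_{L^2}^{2/3}\norm{f'}_{L^\infty}^{1/3}$. After rescaling, \eqref{1d} and Lemma~\ref{lwp}(ii) give $M\lesssim_\alpha1+(M+M^2)^{1/3}$. So $M\lesssim_\alpha1$ and $T^*=\infty$. General data are treated by the approximation used in the proof of Theorem~\ref{main}.
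\end{proof}

\appendix
\section{Appendix}

We have used three classical inequalities. The John--Nirenberg inequality, together with $|f_{x,2r}-f_{x,r}|\lesssim\bmo f$, gives
\begin{equation}\label{JN}
\int\varphi_{x,R}|f-f_{x,R}|^2\lesssim R^N\bmo f^2.
\end{equation}
Next, let $\mu$ be a positive measure with $\mu(B_r(y)\times(0,\alpha r^2))\leq\Lambda r^N$ for all $y$ and $r$. Carleson's embedding theorem \cite[Chapter II, \S2]{Stein}, written in the variable $r=R_s$, states that
\begin{equation}\label{CE}
\iint\Big(\fint_{B_{R_s}(y)}|f|\Big)^2d\mu(y,s)\lesssim\Lambda\norm f_{L^2}^2.
\end{equation}
Finally, if $j_1+\dots+j_l=j$, the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13, \S3]{Tay} reads
\begin{equation}\label{moser}
\big\||\nabla^{j_1}f|\cdots|\nabla^{j_l}f|\big\|_{L^2(\R^N)}\leq C(N,j,l)\norm f_{L^\infty}^{l-1}\norm f_{H^j}.
\end{equation}

We finish with the local theory, in which the dependence on $\alpha$ plays no role. For the harmonic map flow it is standard to extend the equation to a neighborhood of the target. We use a holomorphic version of this device, in the spirit of Jouanolou's trick, which makes \eqref{LLG} semilinear.

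\begin{lemma}\label{lwp}
\begin{enumerate}
\item[(i)] Every regular $\m^0:\R^N\to\S^2$ generates a unique maximal solution on $[0,T^*)$ that is regular on compact time intervals. If $T^*<\infty$, then $\norm{\nabla\m(t)}_{L^\infty}\to\infty$ as $t\to T^*$.
\item[(ii)] If $\m$ is a smooth solution on $\R^N\times(0,T]$ with $\sqrt t\,\norm{\nabla\m(t)}_{L^\infty}\leq M$, then
\[
t^{j/2}\norm{\nabla^j\m(t)}_{L^\infty}\leq C(\alpha,N,j)\,M(1+M)^{j-1},\qquad j\geq1.
\]
\item[(iii)] If $\m,\n$ are both as in (ii) and $\dd=\m-\n$, then
\[
|\dd(x,t)|^2+t|\nabla\dd(x,t)|^2\leq C(\alpha,N,M)\fint_{t/2}^t\fint_{B_{\sqrt t}(x)}|\dd|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\S^2$ with $\C\mathbb P^1$ through $\P$. Multiplication by $i$ then corresponds to $\m\times$ on $T_{\m}\S^2$. For $Z\in\C^3$ near $\S^2\subset\R^3$, let $r=(Z_1^2+Z_2^2+Z_3^2)^{1/2}$ and
\[
\pi(Z)=\frac{Z_1+iZ_2}{r+Z_3}=\frac{r-Z_3}{Z_1-iZ_2}\in\C\mathbb P^1.
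\]
Since $r\neq0$, at least one of these quotients is not of the form $0/0$, so $\pi$ is holomorphic. For real $Z$ we have $\pi(Z)=Z/|Z|$. Thus $d\pi$ is onto near $\S^2$, and it has a smooth right inverse $\varsigma$.

View $\pi$ as a map into $\R^3$, and let $\Pi$ be the orthogonal projection onto $T_{\pi(Z)}\S^2$. Define the real bilinear map $B(Z)=\varsigma(Z)\,\Pi\,d^2\pi(Z)$. If $\m=\pi(Z)$, then $\tau(\m)=\Pi\Delta\m=d\pi\big(\Delta Z+B(Z)(\partial_jZ,\partial_jZ)\big)$. Since $\pi$ is holomorphic, $\m$ solves \eqref{LLG} whenever
\begin{equation}\label{lift}
\partial_tZ=a\Delta Z+aB(Z)(\partial_jZ,\partial_jZ).
\end{equation}

Let $Z(0)=\m^0$ with $\norm{\nabla\m^0}_{L^\infty}\leq L$. The kernel of $S_\alpha(1)$ is a Schwartz function. Hence, for $T_0=c_\alpha L^{-2}$ with $c_\alpha$ small, the Duhamel formulation of \eqref{lift} is a contraction on the set
\[
\sup_{t\leq T_0}\big(\norm{Z-\m^0}_{L^\infty}+\sqrt{T_0}\,\norm{\nabla Z}_{L^\infty}\big)\leq C_\alpha L\sqrt{T_0}.
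\]
On this set $Z$ stays near $\S^2$. The usual bootstrap for semilinear parabolic equations gives $t^{(j-1)/2}\norm{\nabla^jZ(t)}_{L^\infty}\leq C(\alpha,N,j)L$, and it shows that $Z$ is regular if $\m^0$ is. Solutions of \eqref{LLG} with bounded gradient are unique, by \eqref{diff} and Gronwall's lemma. This proves (i). For (ii), restart the solution at time $t-\min\{t/2,T_0\}$, with $L=M\sqrt{2/t}$.

For (iii), rescale so that $t=1$. By \eqref{forms}, $\dd$ solves the linear system
\[
\partial_t\dd=\partial_j\big(\alpha\partial_j\dd+\beta\m\times\partial_j\dd+\beta\dd\times\partial_j\n\big)+\alpha|\nabla\m|^2\dd+\alpha\big(\partial_j\dd\cdot\partial_j(\m+\n)\big)\n.
\]
Its principal part is coercive with constant $\alpha$. By (ii), all derivatives of its coefficients are bounded on $[1/2,1]$. Interior energy estimates and Sobolev's inequality give (iii).
\end{proof}

\end{document}
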